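\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Discrete quantum subgroups via highest weights]{Discrete quantum subgroups of complex semisimple quantum groups via highest weights}
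\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Kitamura's classification of the discrete quantum subgroups in the quantum double of a $q$-deformed compact semisimple Lie group.
The matrix blocks of such a subgroup form a commutative monoid, and the classification is read off from the group it generates.
The proof uses elementary facts about highest weight vectors and does not depend on Soibelman's classification of representations.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A connected simply connected compact semisimple Lie group $K$ has a Drinfeld--Jimbo deformation $K_q$ for each $0<q<1$, which is a compact quantum group.
Beginning with the quantum Lorentz group of Podle\'s--Woronowicz~\cite{PW}, the quantum double $\rD(K_q)$ has been studied as the matching deformation of the complexification of $K$; see \cite{VY}.

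Looking for quantum analogs of lattices, Kitamura~\cite[Theorem~4.6]{Kit} determined all discrete quantum subgroups of $\rD(K_q)$.
Each is specified by a set of simple factors of $K$, a finite subgroup $S$ of the maximal torus $T$, and a homomorphism from a group of central characters to $T/S$.
We give a simpler proof of this result, stated as Theorem~\ref{thm:main} together with the existence and uniqueness assertions.

The proof in \cite{Kit} has three stages.
First, a discrete quantum subgroup is placed inside a semidirect product of $T$ and $\wh{K}_q$, by means of Soibelman's classification of all irreducible $*$-representations of $C(K_q)$ \cite{Soi,KS}.
Second, this semidirect product is compared with $T\times\wh{K}$ through an auxiliary quantum group in which $T$ is made discrete.
Third, the fusion ring is analyzed using the simplicity of the adjoint simple groups and a decomposition of $\Rep K$ into module categories.
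Kitamura also mentions another approach due to Voigt, of which we know no written account.

We keep Kitamura's plan of passing first to $T$ and then to fusion rules, but carry it out with highest weight vectors.
Taking the trace of two relations shows that a finite dimensional $*$-representation of $C(K_q)$ preserves highest weight lines, and this forces it to come from $T$.
The blocks of a discrete quantum subgroup are then labeled by a submonoid $\Sigma$ of $T\times P^+$, where $P^+$ is the set of dominant weights.
The main point is to look at the abelian group $\Sigma-\Sigma$.
The inclusion $V_{\lambda+\mu}\leq V_\lambda\otimes V_\mu$ shows that $\Sigma$ is the dominant part of this group, and the inclusion $V_{2\lambda-\alpha_i}\leq V_\lambda\otimes V_\lambda$ shows that the group contains every simple root $\alpha_i$ that is not orthogonal to it.
These two observations give the classification.
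Soibelman's theorem, the auxiliary quantum groups, the simplicity of adjoint groups, and module categories are not needed.

Several ingredients have earlier sources.
Taking traces of unitarity relations is a known way to find Kac type quantum subgroups \cite{Sol,DFS}.
For $K_q$ the maximal one is $T$, as Tomatsu~\cite[Lemma~4.10]{Tom} deduced from Soibelman's theorem.
Lemma~\ref{lem:hw} is classical.
Its last part goes back to \cite{PRV} and underlies the triangular decomposition of the quantized function algebra \cite{KS}.
The summand $V_{2\lambda-\alpha_i}$ is used in \cite[Section~2]{KLV} to recover the simple roots from fusion rules.
Monoids of dominant weights that are closed under summands of tensor products were introduced by Vinberg~\cite{Vin} and classified for semisimple groups by Duan~\cite{Duan}.
The latter is the closest precedent for Proposition~\ref{prop:monoid}, whose proof is short because our monoids are also closed under conjugation.

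Section~\ref{sec:prelim} sets up notation and lists the standard facts we rely on.
In Section~\ref{sec:discrete} we encode discrete quantum subgroups as subsets of $T\times P^+$, and in Section~\ref{sec:classify} we classify these subsets.
Section~\ref{sec:variant} comments on other connected compact Lie groups.
No result of \cite{Kit} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

We fix $K$, $T$, and $0<q<1$ as above, and write the group $T$ additively.
Let $P$ be the character group of $T$, $P^+$ the set of dominant weights, $\alpha_i$ the simple roots, and $2\rho$ the sum of the positive roots.
Adding a large multiple of $2\rho$ makes any weight dominant, so $P=P^+-P^+$.
Our reference for $K_q$ is \cite[Sections~2.4 and~2.7]{NT}.

A \emph{module} is a finite dimensional $*$-representation $V$ of the quantized enveloping algebra that is the direct sum of its weight spaces $V(\mu)$, $\mu\in P$.
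The generator $E_i$ maps $V(\mu)$ to $V(\mu+\alpha_i)$.
It acts on a tensor product as $E_i\otimes1+\sK_i\otimes E_i$, where $\sK_i=q^{(\alpha_i,\mu)}$ on $V(\mu)$.
The irreducible modules $V_\lambda$, $\lambda\in P^+$, have the same characters as the irreducible representations of $K$, and hence the same tensor product multiplicities $N_{\lambda\mu}^\nu$.
We write $V_{\bar\lambda}$ for the conjugate of $V_\lambda$, and $V_\lambda\leq V$ when $V_\lambda$ occurs in $V$.

The vectors of $V_\lambda$ killed by all $E_i$ form the line $V_\lambda(\lambda)$.
Let $v_\lambda$ be a unit vector in this line and $p_\lambda$ the orthogonal projection onto it.
For a module $V$, let $V^+(\lambda)$ be the space of vectors in $V(\lambda)$ killed by all $E_i$.
It vanishes unless $\lambda\in P^+$, in which case evaluation at $v_\lambda$ gives $\Hom(V_\lambda,V)\cong V^+(\lambda)$.

\begin{lem}\label{lem:hw}
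Let $\lambda,\nu\in P^+$.
\begin{enumerate}
\item We have $V_{\lambda+\nu}\leq V_\lambda\otimes V_\nu$.
\item If $(\lambda,\alpha_i)\neq0$, then $2\lambda-\alpha_i\in P^+$ and $V_{2\lambda-\alpha_i}\leq V_\lambda\otimes V_\lambda$.
\item Let $V$ be a module such that $\mu+\nu\in P^+$ for all weights $\mu$ of $V$.
Then for each such $\mu$, the projection $1\otimes p_\nu$ maps $(V\otimes V_\nu)^+(\mu+\nu)$ onto $V(\mu)\otimes v_\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All $E_i$ kill $v_\lambda\otimes v_\nu$.

(2) Since $\lambda-\alpha_i$ is a weight of $V_\lambda$, the space $(V_\lambda\otimes V_\lambda)(2\lambda-\alpha_i)$ has dimension at least two.
It is mapped by $E_i$ into the line of weight $2\lambda$, and it is killed by $E_j$ for $j\neq i$ because $2\lambda-\alpha_i+\alpha_j$ is not a weight.
So it contains a non-zero vector killed by all $E_j$.

(3) Multiplying Weyl's formula for the character of $V_\nu$ by the Weyl group invariant character of $V$ gives Brauer's decomposition $V\otimes V_\nu\cong\bigoplus_\mu V_{\mu+\nu}^{\oplus\dim V(\mu)}$.
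Thus the two spaces have equal dimensions, and it suffices to prove injectivity.
For $0\neq w\in(V\otimes V_\nu)^+(\mu+\nu)$, the slices $(\omega\otimes\id)(w)$ with $\omega\in V^*$ form a non-zero subspace of $V_\nu$.
It is stable under every $E_i$, since $(1\otimes E_i)w=-(\sK_i^{-1}E_i\otimes1)w$.
All long products of the $E_i$ vanish on $V_\nu$, so this subspace contains $v_\nu$.
Hence $(1\otimes p_\nu)w\neq0$.
\end{proof}

Each module $V$ gives a unitary $U_V\in\cB(V)\otimes C(K_q)$.
These unitaries are natural with respect to intertwiners and satisfy $U_{V\otimes V'}=(U_V)_{13}(U_{V'})_{23}$, and their entries span a dense Hopf $*$-subalgebra of $C(K_q)$.
If $U_V=(u_{kl})$ in an orthonormal basis of weight vectors with weights $\mu_k$, the antipode $\kappa$ satisfies
\begin{equation}\label{eq:antipode}
\kappa(u_{kl})=u_{lk}^*,\qquad \kappa^2(u_{kl})=q^{(2\rho,\mu_l-\mu_k)}u_{kl}.
\end{equation}
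As $K_q$ is coamenable, each $t\in T$ defines a character $\ev_t$ of $C(K_q)$, for which $(\id\otimes\ev_t)(U_V)$ is the scalar $\mu(t)$ on $V(\mu)$.
We have $(\ev_s\otimes\ev_t)\Delta=\ev_{s+t}$.

From now on, a \emph{representation} of a C*-algebra is a non-degenerate $*$-rep\-re\-sen\-ta\-tion on a finite dimensional Hilbert space.
When the algebra has a comultiplication $\Delta$, we put $x\boxtimes y:=(x\otimes y)\Delta$ for representations $x$ and $y$.
For a discrete quantum group $\Gamma$, the algebra $c_0(\Gamma)$ is a $c_0$-direct sum of matrix algebras, called its \emph{blocks}.
Its representations form a rigid C*-tensor category under $\boxtimes$, with the counit as the unit object.
In particular, for each irreducible $x$ there is an irreducible $\bar x$ such that $x\boxtimes\bar x$ contains the counit.

The converse is Woronowicz's Tannaka--Krein theorem \cite[Theorem~2.3.2]{NT}, which we need only for the existence assertion.
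Let $\cC$ be a rigid C*-tensor category with simple unit, direct sums, and subobjects, realized on finite dimensional Hilbert spaces $\cH_x$ by a unitary fiber functor.
Then there is a discrete quantum group $\Gamma$ with $c_0(\Gamma)=\bigoplus_{x\in\Irr\cC}\cB(\cH_x)$, whose comultiplication is determined by
\begin{equation}\label{eq:TK}
\Delta_\Gamma(b)_{x,y}\,v=v\,b_z
\qquad\bigl(b\in c_0(\Gamma),\ x,y,z\in\Irr\cC,\ v\in\Hom(z,x\otimes y)\bigr).
\end{equation}

The dual of $K_q$ has $c_0(\wh{K}_q)=\bigoplus_{\lambda\in P^+}\cB(V_\lambda)$.
Its comultiplication $\wh\Delta$ and the projections $\pr_\lambda$ onto the blocks satisfy $\pr_\lambda\boxtimes\pr_\mu\cong\bigoplus_\nu\pr_\nu^{\oplus N_{\lambda\mu}^\nu}$.
The multiplicative unitary $W=\bigoplus_\lambda(U_{V_\lambda})_{21}$ is a multiplier of $C(K_q)\otimes c_0(\wh{K}_q)$, with $(\ev_0\otimes\id)(W)=1$ and $(\id\otimes\pr_0)(W)=1$.
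The \emph{quantum double} \cite{PW,BV} is the locally compact quantum group $\rD(K_q)$ given by
\[
C_0(\rD(K_q))=C(K_q)\otimes c_0(\wh{K}_q),\qquad
\Delta_{\rD}=(\id\otimes(\sigma\Ad W)\otimes\id)(\Delta\otimes\wh\Delta),
\]
where $\sigma$ is the flip.
It has the bounded counit $\ev_0\otimes\pr_0$, so it is coamenable and its reduced and universal C*-algebras agree.

\begin{df}
A \emph{discrete quantum subgroup} $\Gamma\leq\rD(K_q)$ is a discrete quantum group $\Gamma$ with a surjective $*$-homomorphism $\phi^*\colon C_0(\rD(K_q))\to c_0(\Gamma)$ intertwining the comultiplications.
Two of them are identified when the kernels coincide.
\end{df}

This is closedness in the sense of Woronowicz, the notion adopted in \cite{Kit}.
It is implied by closedness in the sense of Vaes \cite{DKSS}.

\section{Discrete quantum subgroups}\label{sec:discrete}

We first prove directly the one consequence of Soibelman's theorem that matters here.

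\begin{prop}\label{prop:torus}
Every finite dimensional irreducible $*$-representation $\theta\colon C(K_q)\to\cB(\cH)$ is $\ev_t$ for some $t\in T$.
\end{prop}

\begin{proof}
Put $X_V:=(\id\otimes\theta)(U_V)$.
For $\lambda\in P^+$, write $U_{V_\lambda}=(u_{kl})$ in an orthonormal basis of weight vectors whose first member is $v_\lambda$.
Applying $\kappa$ to $\sum_ku_{1k}\kappa(u_{k1})=1$ and using \eqref{eq:antipode}, we get the second of the relations
\[
\sum_ku_{k1}^*u_{k1}=1,\qquad \sum_kq^{(2\rho,\lambda-\mu_k)}u_{k1}u_{k1}^*=1.
\]
Apply $\Tr\circ\,\theta$ to their difference:
\[
\sum_k\bigl(1-q^{(2\rho,\lambda-\mu_k)}\bigr)\Tr\bigl(\theta(u_{k1})^*\theta(u_{k1})\bigr)=0.
\]
The coefficient is zero for $k=1$.
It is positive for $k\neq1$, since then $\lambda-\mu_k$ is a non-zero sum of simple roots.
Thus $\theta(u_{k1})=0$ for $k\neq1$, and $z_\lambda:=\theta(u_{11})$ is an isometry of $\cH$, hence a unitary.
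So the unitary $X_{V_\lambda}$ maps $v_\lambda\otimes\cH$ onto itself and commutes with $p_\lambda\otimes1$.
By naturality, for every module $V$,
\begin{equation}\label{eq:z}
X_V(w\otimes h)=w\otimes z_\lambda h\qquad(w\in V^+(\lambda),\ h\in\cH).
\end{equation}
Taking $w=v_\lambda\otimes v_\nu$ gives $z_{\lambda+\nu}=z_\lambda z_\nu$.
Hence the $z_\lambda$ commute, and $z$ extends to a unitary representation of the group $P$.

Now let $V$ be a module and $0\neq\xi\in V(\mu)$.
For a large multiple $\nu$ of $2\rho$, Lemma~\ref{lem:hw}(3) gives $w\in(V\otimes V_\nu)^+(\mu+\nu)$ with $(1\otimes p_\nu)w=\xi\otimes v_\nu$.
By \eqref{eq:z},
\[
(X_V)_{13}(X_{V_\nu})_{23}(w\otimes h)=w\otimes z_\mu z_\nu h.
\]
Applying $1\otimes p_\nu\otimes1$, which commutes with both operators on the left, yields $X_V(\xi\otimes z_\nu h)=\xi\otimes z_\mu z_\nu h$.
Thus $X_V=1\otimes z_\mu$ on $V(\mu)\otimes\cH$, and the image of $\theta$ is spanned by the commuting unitaries $z_\mu$.
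Irreducibility forces $\dim\cH=1$.
Then $z$ is a character of $P$, that is, a point $t\in T$, and $\theta=\ev_t$.
\end{proof}

Since $C_0(\rD(K_q))=\bigoplus_\lambda C(K_q)\otimes\cB(V_\lambda)$, its irreducible representations are therefore the mutually inequivalent
\[
[t,\lambda]:=\ev_t\otimes\pr_\lambda\qquad\bigl((t,\lambda)\in T\times P^+\bigr).
\]
By the definition of $\Delta_{\rD}$, the representation $[s,\lambda]\boxtimes[t,\mu]$ is $\ev_{s+t}\otimes(\pr_\lambda\boxtimes\pr_\mu)$ conjugated by the unitary $(\ev_t\otimes\pr_\lambda)(W)\otimes1$ on $V_\lambda\otimes V_\mu$.
Hence, as in \cite[Proposition~4.2]{Kit},
\begin{equation}\label{eq:fusion}
[s,\lambda]\boxtimes[t,\mu]\cong\bigoplus_{\nu\in P^+}[s+t,\nu]^{\oplus N_{\lambda\mu}^\nu}.
\end{equation}

For $\Gamma\leq\rD(K_q)$, let $\Sigma(\Gamma)$ be the set of $(t,\lambda)$ such that $[t,\lambda]$ factors through $\phi^*$.
This set labels the blocks of $c_0(\Gamma)$, and $\phi^*$ is identified with $\bigoplus_{(t,\lambda)\in\Sigma(\Gamma)}[t,\lambda]$.
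In particular $\Sigma(\Gamma)$ determines $\Gamma$.

\begin{df}
A non-empty subset $\Sigma\subset T\times P^+$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] If $(s,\lambda),(t,\mu)\in\Sigma$ and $V_\nu\leq V_\lambda\otimes V_\mu$, then $(s+t,\nu)\in\Sigma$.
\item[(b)] If $(t,\lambda)\in\Sigma$, then $(-t,\bar\lambda)\in\Sigma$.
\item[(c)] For each $\lambda$, only finitely many $t$ satisfy $(t,\lambda)\in\Sigma$.
\end{enumerate}
\end{df}

\begin{lem}\label{lem:admissible}
The sets $\Sigma(\Gamma)$ are exactly the admissible subsets of $T\times P^+$.
\end{lem}

\begin{proof}
Let $\Gamma\leq\rD(K_q)$.
Condition (a) is \eqref{eq:fusion}.
The counit of $\Gamma$ is a block $[t,\lambda]$ equivalent to its own square, which contains $[2t,2\lambda]$, so it is $[0,0]$.
By \eqref{eq:fusion}, $[t,\lambda]\boxtimes[s,\mu]$ contains $[0,0]$ only for $(s,\mu)=(-t,\bar\lambda)$, which gives (b).
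Condition (c) holds because the projection $\phi^*(1\otimes1_{V_\lambda})\in c_0(\Gamma)$ is non-zero in only finitely many blocks.

Conversely, let $\Sigma$ be admissible.
In the C*-tensor category of representations of $C_0(\rD(K_q))$, the objects $[t,0]$ are invertible.
The objects $[0,\lambda]$ have conjugates, because $(\ev_0\otimes\id)(W)=1$ makes $x\mapsto\ev_0\otimes x$ a tensor functor on the representations of $c_0(\wh{K}_q)$.
So $[t,\lambda]\cong[t,0]\boxtimes[0,\lambda]$ has a conjugate, necessarily $[-t,\bar\lambda]$.
By (a) and (b), the representations whose irreducible summands all lie in $\Sigma$ thus form a rigid C*-tensor category.
The Tannaka--Krein theorem for the forgetful functor gives a discrete quantum group $\Gamma$ with $c_0(\Gamma)=\bigoplus_{(t,\lambda)\in\Sigma}\cB(V_\lambda)$.
The map $\bigoplus_{(t,\lambda)\in\Sigma}[t,\lambda]$ has image $c_0(\Gamma)$ by (c) and the linear independence of the $\ev_t$, and it intertwines the comultiplications by \eqref{eq:TK}.
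\end{proof}

\section{Classification}\label{sec:classify}

For a set $I$ of vertices of the Dynkin diagram, we put
\[
Q_I:=\sum_{i\in I}\bZ\alpha_i,\qquad
P_I:=\{\lambda\in P\mid(\lambda,\alpha_j)=0\text{ for all }j\notin I\}.
\]

\begin{prop}\label{prop:monoid}
Let $\Sigma$ be admissible.
Then $L:=\Sigma-\Sigma$ is a subgroup of $T\times P$, and there is a union $I$ of connected components of the Dynkin diagram such that
\[
\Sigma=L\cap(T\times P^+),\qquad \{0\}\times Q_I\subset L\subset T\times P_I.
\]
\end{prop}

\begin{proof}
By (a) and Lemma~\ref{lem:hw}(1), $\Sigma$ is closed under addition, so $L$ is a group containing $\Sigma$.
Suppose that $(s,\lambda),(t,\mu)\in\Sigma$ and $\lambda-\mu\in P^+$.
Then $V_\lambda\leq V_{\lambda-\mu}\otimes V_\mu$, and Frobenius reciprocity gives $V_{\lambda-\mu}\leq V_\lambda\otimes V_{\bar\mu}$.
Hence $(s-t,\lambda-\mu)\in\Sigma$ by (a) and (b), which proves $\Sigma=L\cap(T\times P^+)$.

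Let $I$ be the set of $i$ such that $(\lambda,\alpha_i)\neq0$ for some $(t,\lambda)\in\Sigma$.
Then $L\subset T\times P_I$.
For such $i$ and $(t,\lambda)$, Lemma~\ref{lem:hw}(2) and (a) give
\[
(0,\alpha_i)=(2t,2\lambda)-(2t,2\lambda-\alpha_i)\in L.
\]
Thus $\{0\}\times Q_I\subset L$.
In particular $\alpha_i\in P_I$ for all $i\in I$, which says that no edge joins $I$ to its complement.
\end{proof}

Write $K=K_1\times\cdots\times K_n$ with simply connected simple factors, and $K_J:=\prod_{k\in J}K_k$ for $J\subset\{1,\dots,n\}$.
Subsets $J$ correspond to unions $I$ of components of the Dynkin diagram.
Under this correspondence, $P_I$ and $Q_I$ are the weight and root lattices of $K_J$, and $P_I/Q_I$ is the dual $\wh{\cZ}(K_J)$ of its center.
For $\chi\in P_I/Q_I$, let $\Irr_\chi K_{J,q}$ be the set of dominant weights in the coset $\chi$.
These label the irreducible representations of $K_{J,q}$ with central character $\chi$.

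\begin{thm}[Kitamura]\label{thm:main}
Let $K$ be a connected simply connected compact semisimple Lie group and $0<q<1$.
Consider quadruples $(J,S,F,f)$, where $J\subset\{1,\dots,n\}$, $S$ is a finite subgroup of $T$, $F$ is a subgroup of $\wh{\cZ}(K_J)$, and $f\colon F\to T/S$ is a homomorphism.
For each of them, the quotient
\[
c_0(\Gamma)=\bigoplus_{\chi\in F}C(S+f(\chi))\otimes\bigoplus_{\lambda\in\Irr_\chi K_{J,q}}\cB(V_\lambda)
\]
of $C_0(\rD(K_q))$ defines a discrete quantum subgroup $\Gamma\leq\rD(K_q)$.
Every discrete quantum subgroup of $\rD(K_q)$ arises in this way from exactly one quadruple.
\end{thm}

Here $S+f(\chi)$ is the coset $f(\chi)$ viewed as a finite subset of $T$.
For the proof, note that triples $(S,F,f)$ are the same as subgroups $\Lambda\subset T\times P_I/Q_I$ with finite fiber over $0\in P_I/Q_I$, as in Goursat's lemma.
Namely, $S$ is that fiber, $F$ is the image of $\Lambda$ in $P_I/Q_I$, and $f(\chi)$ is the fiber over $\chi\in F$, which is a coset of $S$.

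\begin{proof}
The blocks of the displayed quotient are labeled by
\[
\Sigma_{I,\Lambda}:=\{(t,\lambda)\in T\times(P_I\cap P^+)\mid(t,\lambda+Q_I)\in\Lambda\}.
\]
By Lemma~\ref{lem:admissible}, we must show that $(I,\Lambda)\mapsto\Sigma_{I,\Lambda}$ is a bijection onto the admissible sets.

If $\Sigma$ is admissible, take $L$ and $I$ from Proposition~\ref{prop:monoid} and put $\Lambda:=L/(\{0\}\times Q_I)$.
The fiber of $\Lambda$ over $0$ is that of $\Sigma$, so it is finite by (c), and $\Sigma=\Sigma_{I,\Lambda}$.

Conversely, for $\lambda\in P_I\cap P^+$, all weights of $V_\lambda$ lie in $\lambda+Q_I$.
Hence every $\Sigma_{I,\Lambda}$ satisfies (a) and (b).
It contains $(0,0)$, and it satisfies (c) because the fibers of $\Lambda$ are finite.

Finally, the sum $2\rho_I$ of the positive roots in $Q_I$ satisfies $(2\rho_I,\alpha_i)>0$ for all $i\in I$.
As $(0,2\rho_I)\in\Sigma_{I,\Lambda}$, the set $I$ consists of those $i$ for which $\alpha_i$ is not orthogonal to some weight occurring in $\Sigma_{I,\Lambda}$.
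Adding multiples of $2\rho_I$ shows that every coset in $P_I/Q_I$ contains a dominant weight, so $\Lambda$ is the image of $\Sigma_{I,\Lambda}$ in $T\times P_I/Q_I$.
Thus $\Sigma_{I,\Lambda}$ determines $(I,\Lambda)$.
\end{proof}

\section{Remarks on variants}\label{sec:variant}

\begin{rem}
Semisimplicity and simple connectedness entered only when we identified $P_I$ with the weight lattice of $K_J$ and $P_I/Q_I$ with $\wh{\cZ}(K_J)$.
Let $K$ be any connected compact Lie group, and define $K_q$ by the modules graded by the character group $P$ of $T$.
The same proof shows that the discrete quantum subgroups of $\rD(K_q)$ correspond bijectively to the pairs $(I,\Lambda)$, where $I$ is a union of components of the Dynkin diagram and $\Lambda\subset T\times P_I/Q_I$ is a subgroup with finite fiber over $0$.

For $K=U(n)$ with $n\geq2$ there are two choices of $I$.
If $I$ is empty, then $P_I/Q_I$ is generated by the determinant, and we obtain the discrete subgroups of $T\times\bZ$.
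If $I$ is the whole diagram, then $P_I/Q_I=\wh{\cZ}(U(n))$.
These are the two families of \cite[Theorem~5.5]{Kit}.
\end{rem}

\end{document}
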